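\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb,bm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ds}{\,\mathrm{d}\sigma}

\begin{document}

\title[A short proof of the solenoidal uncertainty principle]
{A short proof of the sharp uncertainty principle\\ for solenoidal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hamamoto's theorem that, for $N\ge3$, the best constant in
\[
\int_{\R^N}|\nabla\bm u|^2dx\int_{\R^N}|\bm u|^2|\bm x|^2dx\ge C_N\Big(\int_{\R^N}|\bm u|^2dx\Big)^2
\]
for solenoidal fields is $C_N=\frac14\big(\sqrt{(N-2)^2+8}+2\big)^2$ and is attained. The Fourier transform of a solenoidal field is tangent to the spheres centered at the origin, and the Dirichlet energy of a tangent field on the unit sphere is at least twice its squared $L^2$ norm. The theorem follows from these two facts by integration by parts and the Cauchy--Schwarz inequality, and the equality cases give all the extremals. The proof needs no poloidal-toroidal decomposition, no expansion in spherical harmonics and no higher-order problem in one variable.
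\end{abstract}

\subjclass[2020]{26D10 (Primary); 35A23, 42B10 (Secondary)}
\keywords{Uncertainty principle, solenoidal field, Fourier transform, tangent field, best constant}
\maketitle

\section{Introduction}
This paper is about the improvement in Heisenberg's uncertainty principle for vector fields on $\R^N$ that comes from requiring the divergence to vanish. The best constant is known, and our aim is to obtain it by a direct argument.

\subsection{Basic notations}
We assume $N\ge3$ unless otherwise stated. Vectors are printed in bold, and derivatives act on vector fields componentwise, so that $|\nabla\bm u|^2=\sum_{j,k}|\partial u_j/\partial x_k|^2$. For $\bm y,\bm z\in\C^N$ we put $\bm y\cdot\bm z=\sum_ky_kz_k$ and $|\bm y|^2=\bm y\cdot\overline{\bm y}$. We write
\[
\langle\bm u,\bm v\rangle=\operatorname{Re}\int_{\R^N}\bm u\cdot\overline{\bm v}\,dx,
\]
and $\|\cdot\|$ is the $L^2(\R^N)$ norm.

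Let $\D(\R^N)$ be the completion of the real fields in $C_c^\infty(\R^N)^N$ under the norm
\[
\big(\|\bm u\|^2+\||\bm x|\bm u\|^2+\|\nabla\bm u\|^2\big)^{1/2},
\]
and let $\D_\C$ be its complexification. By truncation and mollification, these spaces consist of all the real, respectively complex, $H^1$ fields with $|\bm x|\bm u\in L^2$. Such a field is \emph{solenoidal} if $\operatorname{div}\bm u=0$ almost everywhere.

\subsection{Motivation and related known results}
For arbitrary fields, the inequality
\begin{equation}\label{UP}
\int_{\R^N}|\nabla\bm u|^2dx\int_{\R^N}|\bm u|^2|\bm x|^2dx\ge C_N\Big(\int_{\R^N}|\bm u|^2dx\Big)^2
\end{equation}
has the best constant $N^2/4$; see \cite{FS}. Maz'ya \cite[Section~3.9]{Mazya} asked for the best constant among solenoidal fields. Cazacu, Flynn and Lam \cite{CFL} found the value $4$ for $N=2$, and Hamamoto \cite{Ham} settled all $N\ge3$.

Hamamoto's proof splits $\bm u$ into poloidal and toroidal parts and expands both in spherical harmonics. For each poloidal mode, the three integrals in \eqref{UP} are expressed through a radial profile and its first two derivatives. The resulting minimization problem on the half line is solved with Kummer's equation, and the constants of all the modes are compared. The one-dimensional step was revisited by Hamamoto \cite{Ham2} and by Huang, Ozawa and Tong \cite{HOT}.

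The closest earlier work is that of Do, Duong, Lam, Lu and Nguyen \cite{DDLLN}, who give a simpler proof together with sharp stability estimates. They keep both decompositions, and turn the problem for each poloidal mode into a first-order one by a Fourier--Hankel transform of its profile. Their paper \cite{DDLLN2} applies the same scheme to a second-order inequality.

\subsection{Main result}
We prove the following statement, which is \cite[Theorem~1.1]{Ham}.

\begin{theorem}[Hamamoto]\label{main}
Let $N\ge3$. Every solenoidal field $\bm u\in\D(\R^N)$ satisfies \eqref{UP} with
\[
C_N=\frac14\Big(\sqrt{(N-2)^2+8}+2\Big)^2 .
\]
This constant is the best possible, and it is attained by a nonzero solenoidal field in $\D(\R^N)$.
\end{theorem}

\noindent\emph{Remark.} The proof also determines all the \emph{extremals}, that is, the nonzero solenoidal fields giving equality. They are listed in Proposition~\ref{profiles}, including the additional ones that exist when $N=3$.

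\subsection{Overview of this paper}
We apply the Fourier transform to the whole field, before making any decomposition. The inequality keeps its form, while the differential constraint becomes a pointwise one that can be used on each sphere separately. The steps are as follows.
\begin{itemize}
\item Section~\ref{sec:pre}. Passage from solenoidal fields to tangent fields.
\item Section~\ref{sec:sph}. A lower bound for tangent fields on the unit sphere.
\item Section~\ref{sec:rad}. Proof of \eqref{UP} by the Cauchy--Schwarz inequality.
\item Section~\ref{sec:concl}. Attainability and the profiles of the extremals.
\end{itemize}
Apart from standard facts on Sobolev spaces, the proof of Theorem~\ref{main} takes for granted only Plancherel's theorem and the scalar Poincar\'e inequality on the sphere.

The ingredients have precedents. Do, Lam, Lu and Nguyen \cite{DLLN} used the Fourier transform to reduce the curl-free uncertainty principle to a first-order inequality. The removal of a zero-order term by a power of $|\bm\xi|$ appears mode by mode in \cite{DDLLN}, and the relation $\bm\xi\cdot\widehat{\bm u}=0$ is used for toroidal fields in \cite{DDLLN2}. In three dimensions, Bialynicki-Birula and Bialynicka-Birula \cite{BB1} derived uncertainty relations for photons in momentum space, and their bound in \cite{BB2} for helicity one is $5/2=\sqrt{C_3}$. The inequality of Section~\ref{sec:sph} is known in its intrinsic form: see Nunes and Ripoll \cite[Theorem~4]{NR}, who also use the Poincar\'e inequality. We prove it in full below. The radial computation is the familiar expansion of a square, as in Costa \cite{Costa}. What we add is the observation that the spherical inequality, applied to $\widehat{\bm u}$, replaces the entire analysis of modes in every dimension $N\ge3$.

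\section{Preliminary: the problem in frequency space}\label{sec:pre}

\subsection{Polar coordinates}
Write $\bm\xi=r\bm\sigma$ with $r>0$ and $\bm\sigma\in\Sp$. Let $\nabla_{\!\sigma}$ and $\triangle_\sigma$ be the gradient and the Laplacian of the unit sphere. If $\bm v\in\D_\C$, then $\bm v(r\,\cdot)\in H^1(\Sp)^N$ for almost every $r$, and
\begin{equation}\label{polar}
|\nabla\bm v|^2=|\partial_r\bm v|^2+r^{-2}|\nabla_{\!\sigma}\bm v|^2 .
\end{equation}
The Poincar\'e inequality on the sphere states that
\begin{equation}\label{poincare}
\int_{\Sp}|\nabla_{\!\sigma}f|^2\ds\ge(N-1)\int_{\Sp}|f|^2\ds
\qquad\text{if } f\in H^1(\Sp),\ \int_{\Sp}f\ds=0,
\end{equation}
with equality exactly when $f$ is the restriction of a linear function.

We also need, for $\bm v\in\D_\C$, the identities
\begin{equation}\label{ibp}
\langle\partial_r\bm v,r\bm v\rangle=-\frac N2\|\bm v\|^2,
\qquad
\langle\partial_r\bm v,\bm v/r\rangle=-\frac{N-2}2\|\bm v/r\|^2 .
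\end{equation}
For $\bm v\in C_c^\infty(\R^N)^N$ they follow by integrating $\frac12r^N\partial_r|\bm v|^2$ and $\frac12r^{N-2}\partial_r|\bm v|^2$ by parts in $r$. The second identity gives Hardy's inequality $\|\bm v/r\|\le\frac2{N-2}\|\nabla\bm v\|$, so both extend to $\D_\C$ by density.

\subsection{Solenoidal fields and tangent fields}
Let $\bm v=\widehat{\bm u}$ be the Fourier transform of $\bm u$, normalized by
$\widehat{\bm u}(\bm\xi)=(2\pi)^{-N/2}\int e^{-i\bm x\cdot\bm\xi}\bm u(\bm x)\,dx$.
By Plancherel's theorem, $\bm u\mapsto\bm v$ is a bijection of $\D_\C$ and
\[
\|\bm u\|=\|\bm v\|,\qquad \|\nabla\bm u\|=\|r\bm v\|,\qquad \||\bm x|\bm u\|=\|\nabla\bm v\| .
\]
The transform of $\operatorname{div}\bm u$ is $i\bm\xi\cdot\bm v$. Hence $\bm u$ is solenoidal if and only if $\bm v$ is \emph{tangent}, meaning that $\bm\sigma\cdot\bm v=0$ almost everywhere.

Define $a$ by
\begin{equation}\label{a}
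a(a+N-2)=2,\quad a>0,\qquad\text{that is,}\qquad a=\frac{\sqrt{(N-2)^2+8}-(N-2)}2 .
\end{equation}
Then $C_N=(\frac N2+a)^2$, and \eqref{UP} for $\bm u$ is the same as
\begin{equation}\label{goal}
\|\nabla\bm v\|\,\|r\bm v\|\ge\Big(\frac N2+a\Big)\|\bm v\|^2 .
\end{equation}
We shall prove \eqref{goal} for every tangent $\bm v\in\D_\C$.

\section{The spherical part: energy of tangent fields}\label{sec:sph}
For $\bm w\in H^1(\Sp;\C^N)$ put
\[
E[\bm w]=\int_{\Sp}\big(|\nabla_{\!\sigma}\bm w|^2-2|\bm w|^2\big)\ds .
\]
For a constant vector $\bm c\in\C^N$, let $\bm c_S=\bm c-(\bm c\cdot\bm\sigma)\bm\sigma$ be its tangential part.

\begin{lemma}\label{sphere}
If $\bm w\in H^1(\Sp;\C^N)$ is tangent, then $E[\bm w]\ge0$. Equality holds if and only if $\bm w=\bm c_S+A\bm\sigma$, where $\bm c\in\C^N$ and $A$ is a complex antisymmetric matrix, with $A=0$ when $N\ge4$.
\end{lemma}

\begin{proof}
The polynomial field $r^2\bm c_S=|\bm\xi|^2\bm c-(\bm c\cdot\bm\xi)\bm\xi$ has Laplacian $2(N-1)\bm c$. In polar coordinates this reads $2N\bm c_S+\triangle_\sigma\bm c_S=2(N-1)\bm c$, so that
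\[
(\triangle_\sigma+2)\bm c_S=2(N-1)(\bm c\cdot\bm\sigma)\bm\sigma .
\]
The right-hand side is normal to the sphere. Integration by parts therefore gives
\[
\int_{\Sp}\big(\nabla_{\!\sigma}\bm c_S\cdot\nabla_{\!\sigma}\overline{\bm z}-2\,\bm c_S\cdot\overline{\bm z}\big)\ds=0
\]
for every tangent $\bm z\in H^1(\Sp;\C^N)$, including $\bm z=\bm c_S$. Thus adding $\bm c_S$ to a tangent field does not change $E$.

The mean value of $\bm c_S$ over $\Sp$ is $(1-\frac1N)\bm c$. We can therefore choose $\bm c$ so that the tangent field $\bm z=\bm w-\bm c_S$ has mean zero. Applying \eqref{poincare} to the components of $\bm z$, we obtain
\[
E[\bm w]=E[\bm z]\ge(N-3)\int_{\Sp}|\bm z|^2\ds\ge0 .
\]
For $N\ge4$ it follows that $E[\bm w]=0$ exactly when $\bm z=\bm0$. For $N=3$, we have $E[\bm w]=0$ exactly when $\bm z$ gives equality in \eqref{poincare}, that is, $\bm z=A\bm\sigma$ for a constant matrix $A$. Such a field is tangent if and only if $A$ is antisymmetric.
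\end{proof}

\section{The radial part: proof of the inequality}\label{sec:rad}
Let $\bm v\in\D_\C$ be tangent, and set
\[
T\bm v=\partial_r\bm v-a\,\bm v/r .
\]
Expanding the square and using \eqref{ibp} and \eqref{a}, we find
\[
\|T\bm v\|^2=\|\partial_r\bm v\|^2+a(a+N-2)\|\bm v/r\|^2=\|\partial_r\bm v\|^2+2\|\bm v/r\|^2 .
\]
Together with \eqref{polar} and Lemma~\ref{sphere}, this yields
\begin{equation}\label{first}
\|\nabla\bm v\|^2-\|T\bm v\|^2=\int_0^\infty E[\bm v(r\,\cdot)]\,r^{N-3}dr\ge0 .
\end{equation}
By the first identity in \eqref{ibp}, the Cauchy--Schwarz inequality and \eqref{first},
\begin{equation}\label{second}
\Big(\frac N2+a\Big)\|\bm v\|^2=-\langle T\bm v,r\bm v\rangle\le\|T\bm v\|\,\|r\bm v\|\le\|\nabla\bm v\|\,\|r\bm v\| .
\end{equation}
This is \eqref{goal}, and so \eqref{UP} holds with the stated constant.

\section{Conclusion}\label{sec:concl}

\subsection{Attainability of the constant}
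Let $\bm v\ne\bm0$. The first inequality in \eqref{second} is an equality if and only if $T\bm v=-\frac1{2\lambda}r\bm v$ for some $\lambda>0$. This says that $r^{-a}e^{r^2/4\lambda}\bm v$ is independent of $r$. The second is an equality if and only if $E[\bm v(r\,\cdot)]=0$ for almost every $r$. Hence equality holds in \eqref{goal} exactly when
\begin{equation}\label{ext}
\bm v=r^ae^{-r^2/4\lambda}\,(\bm c_S+A\bm\sigma),
\end{equation}
with $\lambda>0$ and with $\bm c$ and $A$ as in Lemma~\ref{sphere}.

Every field \eqref{ext} is tangent and belongs to $\D_\C$. Indeed, it is continuous, it is smooth away from the origin, its gradient is $O(r^{a-1})$ as $r\to0$, and the field and its gradient decay rapidly at infinity.

Now take $A=0$ and $\bm c\in\R^N\setminus\{\bm0\}$. Then $\bm v$ is nonzero, real and even. Its inverse Fourier transform is therefore a nonzero real solenoidal field in $\D(\R^N)$ that gives equality in \eqref{UP}. This proves Theorem~\ref{main}. \qed

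\subsection{Profiles of the extremal fields}
To describe the extremals in the variable $\bm x$, it remains to invert \eqref{ext}. By \eqref{a} we have $0<a\le1$, with $a=1$ for $N=3$. For $\lambda>0$ define
\[
\Phi_\lambda(\bm x)=\int_0^1t^{\frac{N+a}2-2}(1-t)^{-\frac a2}e^{-\lambda t|\bm x|^2}dt .
\]

\begin{prop}\label{profiles}
The extremals in $\D(\R^N)$ are exactly the fields
\begin{equation}\label{extx}
\bm u=\nabla(\bm c\cdot\nabla\Phi_\lambda)-\bm c\,\triangle\Phi_\lambda+e^{-\lambda|\bm x|^2}B\bm x ,
\end{equation}
where $\lambda>0$, $\bm c\in\R^N$, $B$ is a real antisymmetric matrix, $(\bm c,B)\ne(\bm0,0)$, and $B=0$ when $N\ge4$.
\end{prop}

\begin{proof}
The field $\bm u$ is real if and only if $\bm v(-\bm\xi)=\overline{\bm v(\bm\xi)}$. In \eqref{ext}, this means that $\bm c$ is real and $A$ is purely imaginary.

The term containing $A$ occurs only for $N=3$, where it equals $e^{-r^2/4\lambda}A\bm\xi$. This is the Fourier transform of $e^{-\lambda|\bm x|^2}B\bm x$ with $B=i(2\lambda)^{5/2}A$.

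The other term is $\big(|\bm\xi|^2\bm c-(\bm c\cdot\bm\xi)\bm\xi\big)\phi$, where $\phi=r^{a-2}e^{-r^2/4\lambda}\in L^1(\R^N)$. It is the transform of $\nabla(\bm c\cdot\nabla\Phi)-\bm c\,\triangle\Phi$, where $\widehat\Phi=\phi$. The substitution $s=t^{-1}-1$ gives
\begin{align*}
\int_0^1t^{\frac a2-2}(1-t)^{-\frac a2}e^{-r^2/4\lambda t}dt
&=e^{-r^2/4\lambda}\int_0^\infty s^{-\frac a2}e^{-sr^2/4\lambda}ds\\
&=\Gamma\big(1-\tfrac a2\big)(4\lambda)^{1-\frac a2}\,\phi .
\end{align*}
The inverse transform of $e^{-r^2/4\lambda t}$ is $(2\lambda t)^{N/2}e^{-\lambda t|\bm x|^2}$. By Fubini's theorem, $\Phi$ is a positive multiple of $\Phi_\lambda$, and the factor can be absorbed into $\bm c$.
\end{proof}

\noindent\emph{Remark.} Write $\Phi_\lambda(\bm x)=F(|\bm x|^2)$ and $g=2F'$. The part of \eqref{extx} containing $\bm c$ is then
\[
-(N-1)\,g(|\bm x|^2)\,\bm c-2g'(|\bm x|^2)\big(|\bm x|^2\bm c-(\bm c\cdot\bm x)\bm x\big).
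\]
After the substitution $t\mapsto1-t$, Euler's integral for Kummer's function \cite[13.2.1]{AS} shows that $g(s)$ is a constant multiple of
\[
e^{-\lambda s}\,{}_1F_1\big(1-\tfrac a2,\ \tfrac N2+1,\ \lambda s\big).
\]
This part is thus the axisymmetric poloidal extremal of \cite[Section~6]{Ham}, and the part containing $B$ is the toroidal extremal found there for $N=3$. In that dimension, sums of the two with the same $\lambda$ are also extremal, in agreement with \cite{DDLLN}.

\begin{thebibliography}{99}

\bibitem{AS}
M.~Abramowitz and I.~A. Stegun (eds.), \emph{Handbook of Mathematical Functions}, Dover, New York, 1972.

\bibitem{BB1}
I.~Bialynicki-Birula and Z.~Bialynicka-Birula, \emph{Uncertainty relation for photons}, Phys. Rev. Lett. \textbf{108} (2012), 140401.

\bibitem{BB2}
I.~Bialynicki-Birula and Z.~Bialynicka-Birula, \emph{Universal Heisenberg uncertainty relations for all massless particles}, New J. Phys. \textbf{28} (2026), 014506.

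\bibitem{CFL}
C.~Cazacu, J.~Flynn and N.~Lam, \emph{Sharp second order uncertainty principles}, J. Funct. Anal. \textbf{283} (2022), 109659.

\bibitem{Costa}
D.~G. Costa, \emph{Some new and short proofs for a class of Caffarelli--Kohn--Nirenberg type inequalities}, J. Math. Anal. Appl. \textbf{337} (2008), 311--317.

\bibitem{DDLLN}
A.~X. Do, A.~T. Duong, N.~Lam, G.~Lu and V.~H. Nguyen, \emph{Optimal stability hierarchies of the Heisenberg Uncertainty Principle for solenoidal fields and of the second order Caffarelli--Kohn--Nirenberg inequalities}, arXiv:2609.31579 (2026).

\bibitem{DDLLN2}
A.~X. Do, A.~T. Duong, N.~Lam, G.~Lu and V.~H. Nguyen, \emph{Second order Heisenberg Uncertainty Principle for solenoidal fields: sharp constants, optimizers and sharp stability}, arXiv:2611.00362 (2026).

\bibitem{DLLN}
A.~X. Do, N.~Lam, G.~Lu and V.~H. Nguyen, \emph{A Fourier approach to the sharp stability of Heisenberg Uncertainty Principles of higher and fractional orders: a new perspective}, arXiv:2609.31949 (2026).

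\bibitem{FS}
G.~B. Folland and A.~Sitaram, \emph{The uncertainty principle: a mathematical survey}, J. Fourier Anal. Appl. \textbf{3} (1997), 207--238.

\bibitem{Ham}
N.~Hamamoto, \emph{Sharp uncertainty principle inequality for solenoidal fields}, J. Math. Pures Appl. \textbf{172} (2023), 202--235. Numbering refers to arXiv:2104.02351.

\bibitem{Ham2}
N.~Hamamoto, \emph{A note on the 1-D minimization problem related to solenoidal improvement of the uncertainty principle inequality}, 2024.

\bibitem{HOT}
Y.~C. Huang, T.~Ozawa and X.~Tong, \emph{On a minimisation problem related to the solenoidal uncertainty}, arXiv:2504.14176 (2025).

\bibitem{Mazya}
V.~Maz'ya, \emph{Seventy five (thousand) unsolved problems in analysis and partial differential equations}, Integral Equations Operator Theory \textbf{90} (2018), Paper No.~25.

\bibitem{NR}
G.~Nunes and J.~Ripoll, \emph{On the critical points of the energy functional on vector fields of a Riemannian manifold}, arXiv:1611.07066 (2016).

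\end{thebibliography}
\end{document}
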